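\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LB}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\SheafHom}{{\mathcal H}om}
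\newcommand{\SheafEnd}{{\mathcal E}nd}
\newcommand{\SheafExt}{{\mathcal E}xt}

\begin{document}
\title[Stability with respect to movable classes]
{Stability of the modular sheaf and of its Schur powers with respect to movable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K\"ahler manifold of $K3^{[n]}$-type and $E$ Markman's reflexive twisted sheaf of rank $2n-2$ over $X\times X$. We determine all the movable classes with respect to which $E$ is slope-stable. The sheaf is always semistable. It fails to be stable precisely when the class is orthogonal to both $D\times X$ and $X\times D$, where $D$ is the exceptional divisor of a Hilbert scheme bimeromorphic to $X$. We also prove that all Schur powers of $E$, and of its restriction to any fiber $\{x\}\times X$, are slope-stable with respect to every K\"ahler class.
\end{abstract}

\maketitle
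\tableofcontents

\section{Introduction}

Let $S$ be a $K3$ surface, let $n\geq 2$, and set $r:=2n-2$. Let $M$ be the Douady space $S^{[n]}$ or, if $S$ is projective, any smooth compact $2n$-dimensional moduli space of sheaves on $S$ which are stable with respect to a generic polarization. A possibly twisted universal sheaf $\U$ determines the \emph{modular sheaf}
\begin{equation}\label{eq-E}
E:=\SheafExt^1_{\pi_{13}}(\pi_{12}^*\U,\pi_{23}^*\U)
\end{equation}
over $M\times M$, where the $\pi_{ij}$ are the projections from $M\times S\times M$. It is reflexive of rank $r$. Twistor deformations carry it to a twisted reflexive sheaf over $X\times X$, for every K\"ahler manifold $X$ of $K3^{[n]}$-type. The result depends only on $X$, up to duality and tensoring by line bundles \cite[Theorem 1.11]{MMV}, and we denote it again by $E$. We rescale its gluing maps so that $\det E$ is trivial and the twisting cocycle $\theta$ has values in $\mu_r$. Sheaves twisted by powers of $\theta$ then have rational Chern classes.

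Let $(\bullet,\bullet)$ be the Beauville--Bogomolov--Fujiki pairing. A class in $H^{1,1}(X,\RR)$ is \emph{movable} if it pairs non-negatively with all pseudo-effective classes. The dual of the pseudo-effective cone of $X\times X$ consists of the pairs $(\alpha,\beta)$ of movable classes, and this is the natural range for slope stability (compare \cite{GKP}). Let $\Sch_\lambda E$ be the reflexive hull of the Schur power of $E$ associated to a partition $\lambda$ with at most $r$ parts. Call a subsheaf \emph{proper} if it is saturated, non-zero, and of lower rank. For a proper subsheaf $F\subset\Sch_\lambda E$ write
\[
-c_1(F)=p_1^*a(F)+p_2^*b(F),
\]
where the $p_i$ are the projections to $X$. The sheaf $\Sch_\lambda E$ is \emph{$(\alpha,\beta)$-stable} if $(a(F),\alpha)+(b(F),\beta)>0$ for all such $F$, and \emph{semistable} if the weak inequality holds. Slope stability with respect to a K\"ahler class $\omega_1\boxplus\omega_2$ is the case where $\alpha$ and $\beta$ are suitable positive multiples of $\omega_1$ and $\omega_2$.

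A prime divisor $D\subset X$ is a \emph{Hilbert--Chow divisor} if some bimeromorphic map from $X$ to the Douady space of a $K3$ surface takes $D$ to the divisor of non-reduced subschemes. Our main result is the following.

\begin{thm}\label{thm-main}
Let $X$ be any manifold of $K3^{[n]}$-type and let $\alpha$, $\beta$ be movable classes, not both zero.
\begin{enumerate}
\item $E$ is $(\alpha,\beta)$-semistable.
\item $E$ is $(\alpha,\beta)$-stable if and only if no Hilbert--Chow divisor $D$ satisfies $(\alpha,D)=(\beta,D)=0$.
\end{enumerate}
\end{thm}

Call a non-zero movable class \emph{ordinary} if it is not proportional to a rational isotropic class, and is orthogonal to no prime divisor $D$ with $(D,D)<-2$. K\"ahler classes are ordinary. Let $E_x$ be the reflexive hull of the restriction of $E$ to $\{x\}\times X$.

\begin{thm}\label{thm-Schur}
\begin{enumerate}
\item For all $x\in X$ and all $\lambda$, the sheaf $\Sch_\lambda E_x$ is slope-stable with respect to every K\"ahler class on $X$.
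\item Each $\Sch_\lambda E$ is $(\alpha,\beta)$-semistable for all movable $\alpha$ and $\beta$, and is stable if $\alpha$ or $\beta$ is ordinary. In particular, it is slope-stable with respect to every K\"ahler class on $X\times X$.
\item Conversely, if $\alpha\neq 0$ is movable and all the $\Sch_\lambda E$ are $(\alpha,\alpha)$-stable, then $\alpha$ is ordinary.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-big}
Assume that $X$ is not bimeromorphic to the Douady space of a $K3$ surface. Then $-c_1(F)$ is big for every proper subsheaf $F$ of $E$. If, moreover, $X$ is not projective, then $E$ has no proper subsheaf.
\end{cor}

These statements are proven in Section \ref{sec-HC}, except for Theorem \ref{thm-Schur} (1), which is proven in Section \ref{sec-diagonal}. We do not determine the stability of the higher Schur powers when $\alpha\neq\beta$ and neither class is ordinary.

For $X=S^{[n]}$, Markman proved in \cite{M1} that $E$ is stable with respect to every K\"ahler class if $\Pic(S)$ is trivial, and with respect to some class $\omega\boxplus\omega$ if $\Pic(S)$ has rank at most $19$. He later obtained $\omega\boxplus\omega$-stability for every $X$ and every K\"ahler class $\omega$ \cite{M2}. This is the strongest earlier result known to us, and it is the one applied recently in \cite{GZ}. It is the case of Theorem \ref{thm-main} where $\alpha=\beta$ is K\"ahler, and we use it below. The K\"ahler cone is one chamber in the interior of the movable cone. Most of our work concerns the boundary of the movable cone, which contains the classes of divisorial contractions and of Lagrangian fibrations.

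The subsheaf responsible for the exceptions in Theorem \ref{thm-main} was constructed in \cite{M1}, and the method of restricting to the exceptional divisor over the diagonal comes from \cite{M1,M2}. The three types of divisors in Section \ref{sec-divisors} are familiar from \cite{M5,BM}. The reduction of a Lagrangian fibration to a moduli space of one-dimensional sheaves follows \cite{M6}.

\section{Cones, lattices, and density}\label{sec-cones}

A \emph{model} of $X$ is an irreducible holomorphic symplectic manifold bimeromorphic to $X$. Models are isomorphic in codimension one, and we identify their second cohomologies. A prime divisor $D$ is \emph{exceptional} if $(D,D)<0$. We need the following known facts.

\smallskip\noindent
(C1) The movable cone is the closure of the union of the K\"ahler cones of all models. It is cut out of the closed positive cone by the inequalities $(\alpha,D)\geq0$, $D$ prime exceptional, and its dual is the pseudo-effective cone \cite{Hu,Bo}.

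\smallskip\noindent
(C2) A rational pseudo-effective class has the form $P+\sum c_iD_i$, where $P$ is rational and movable, $c_i>0$, and the $D_i$ are prime divisors with a negative definite Gram matrix \cite[Sec. 4]{Bo}.

\smallskip\noindent
(C3) A prime exceptional divisor $D$ can be contracted on some model, and it deforms to a prime divisor along the hypersurface of $\Def(X)$ where its class remains of Hodge type. On that model, the components of the general fibers of the contraction of $D$ are smooth rational curves $R$, which we call \emph{rulings}. The class of $R$ is a positive multiple of $(D,\bullet)$, we have $D\cdot R\geq -2$, and
\[
TX|_R\cong\OO(2)\oplus\OO^{r}\oplus\OO(-2).
\]
The reflection in $D$ is a monodromy operator. See \cite{M5} for projective $X$, and \cite[Prop. 4.5 and Cor. 5.9]{BL} and \cite{AV} for the contraction and its deformations in general.

\smallskip
Let $D_1,\dots,D_m$ be prime divisors with a negative definite Gram matrix. The projection of a K\"ahler class $\omega$ to their orthogonal complement is $\omega+\sum e_iD_i$, with $e_i\geq 0$. It is thus movable, of positive square, and positive on every other prime divisor. We denote it by $\omega_D$ in the case of a single divisor $D$. Pairing with such classes shows that a pseudo-effective class in the span of the $D_i$ has non-negative coefficients.

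The lattice $H^2(X,\ZZ)$ is the orthogonal complement of a primitive vector $v$, with $(v,v)=r$, in a deformation invariant even unimodular lattice $\tL$ of signature $(4,20)$ \cite[Sec. 9]{M4}. The Hodge structure extends to $\tL$, with $v$ of type $(1,1)$. For a moduli space of sheaves on $S$, these are the Mukai lattice $\widetilde H(S,\ZZ)$ and the Mukai vector. Set $\bar u:=u-\frac{(u,v)}{r}v$. The pairing identifies $H_2(X,\ZZ)$ with $\{\bar u: u\in\tL\}$.

\begin{lem}\label{lem-Torelli}
Let $M$ be of $K3^{[n]}$-type, and let $\psi$ be a Hodge isometry of the lattices $\tL$ taking $H^2(X,\ZZ)$ to $H^2(M,\ZZ)$. Assume that $\alpha\neq 0$ and $\psi(\alpha)$ are movable. Then $\psi\circ g$ is induced by a bimeromorphic map, for some product $g$ of reflections in prime exceptional divisors orthogonal to $\alpha$.
\end{lem}

\begin{proof}
The isometry $\psi$ preserves the positive cones, so it is a parallel transport operator \cite[Theorem 9.8]{M4}. The movable cone is a fundamental chamber for the group generated by the reflections in (C3). Hence $\psi\circ g$ takes an interior movable class to an interior movable class, for some $g$ in this group. It is then induced by a bimeromorphic map \cite[Cor. 5.7]{M4}. Both $\alpha$ and $g^{-1}(\alpha)$ lie in the closed chamber. They are therefore equal, and $g$ is a product of reflections in walls containing $\alpha$.
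\end{proof}

\begin{lem}\label{lem-HC}
Let $\alpha\neq0$ be a movable class which is rational or of positive square. Assume that $\alpha$ is orthogonal to an isotropic Hodge class $w\in\tL$ with $(w,v)=1$. Then $\alpha$ is orthogonal to a Hilbert--Chow divisor.
\end{lem}

\begin{proof}
The classes $v$ and $w$ span a unimodular hyperbolic plane. Its orthogonal complement is Hodge isometric to $H^2(S,\ZZ)$, for some $K3$ surface $S$. Using a sign and the Weyl group of $S$ we arrange that $\alpha$ is nef on $S$, hence on $S^{[n]}$. Now apply Lemma \ref{lem-Torelli} to $M=S^{[n]}$.
\end{proof}

Let $w\in\tL$ be a primitive isotropic Hodge class, and let $T_w\subset\Def(X)$ be the smooth hypersurface where it remains of Hodge type. Call $t\in T_w$ \emph{modular} if $X_t$ is projective and has a Hodge class $u\in\tL$ with $(u,w)=1$. In that case $u$ and $w$ span a hyperbolic plane. So there is a Hodge isometry $\tL\cong\widetilde H(S,\ZZ)$, with $S$ projective, taking $w$ to $(0,0,-1)$.

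\begin{lem}\label{lem-density}
Modular points are dense in $T_w$ and in every hypersurface of $T_w$.
\end{lem}

\begin{proof}
Let $Z$ be $T_w$ or a hypersurface of it, $t_0$ a smooth point of $Z$, and $\sigma_t$ the period of $X_t$. As $\gamma$ varies in $H^{1,1}(X_{t_0},\RR)\cap w^\perp$, the differentials of the functions $(\gamma,\sigma_t)$ span a subspace of codimension at most one in the cotangent space of $T_w$. Choose $\gamma$ such that this function does not vanish identically on $Z$. If $(w,v)\neq0$, we may take $(\gamma,\gamma)>0$. The solutions of $(u,w)=1$ form a coset of $w^\perp$, so there are solutions $u_i$ with $u_i/i\to\gamma$. By Hurwitz's theorem, $(u_i,\sigma_t)$ has zeros $t_i\in Z$ tending to $t_0$. If $(w,v)\neq 0$, then $\bar u_i$ has positive square for large $i$. Otherwise $\bar u_i+mw$ does, for large $m$. Hence $X_{t_i}$ is projective.
\end{proof}

\section{Blow-up of the diagonal and holonomy}\label{sec-diagonal}

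Let $\nu:Y\to X\times X$ be the blow-up of the diagonal, $p:\tD=\PP(TX)\to X$ its exceptional divisor, and $\ell\subset p^*TX$ the tautological line bundle. Set $W:=\ell^\perp/\ell$. Let $\tau$ be the transposition of $X\times X$. The sheaf $E$ has the following properties.

\smallskip\noindent
(E1) Its restriction to the complement of the diagonal extends to a locally free twisted sheaf $V$ over $Y$ with $V|_{\tD}\cong W$. See \cite[Prop. 4.1]{M3}, \cite[Prop. 4.2]{M1}, and \cite[Sec. 1.2]{MMV}.

\smallskip\noindent
(E2) For every K\"ahler class $\omega$ it is $\omega\boxplus\omega$-stable \cite{M2}. Away from the diagonal, $\SheafEnd(E)$ has a Hermitian metric whose curvature is square integrable, and of type $(1,1)$ for all complex structures in the twistor family of $\omega$. See \cite[Theorem 3.19]{KV} and \cite[Cor. 6.11]{M3}.

\smallskip\noindent
(E3) $\tau^*E\cong E^*$.

\smallskip\noindent
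(E4) For a suitable sign of $v$, and curves $C_i$ of class $\bar u_i$, we have
\[
ch_2(E)\cdot[C_1\times C_2]=-(\bar u_1,\bar u_2).
\]
A vector bundle projectively equivalent to $E|_{\{x\}\times C_2}$ has degree congruent to $(u_2,v)$ modulo $r$. In particular, the class of $\theta$ in $H^2(\{x\}\times X,\mu_r)$ has order $r$.

\smallskip
Property (E3) is Serre duality for the sheaf (\ref{eq-E}), and twistor deformations preserve it. Property (E4) is topological, so it can be checked on $S^{[n]}$. There Grothendieck--Riemann--Roch shows that the untwisted sheaf (\ref{eq-E}) has Chern character $(v-u_1h_1,v+u_2h_2)$ on $C_1\times C_2$, where $h_i$ is the point class of $C_i$. Multiplication by $\exp(-c_1/r)$ yields the formula.

Taking annihilators identifies the proper subsheaves of $E$ with those of $E^*$ and preserves $c_1$. We may thus replace $E$ by $E^*$ at will. Combined with (E3), it gives an inclusion reversing bijection $F\mapsto F^\dagger$ on proper subsheaves of $E$, which interchanges $a(F)$ and $b(F)$.

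\begin{lem}\label{lem-diagonal}
Let $E'$ be a twisted reflexive sheaf over $X\times X$ with trivial determinant, which satisfies {\rm (E1)}.
\begin{enumerate}
\item $E'$ is $(\alpha,\alpha)$-semistable for every movable class $\alpha$.
\item A non-zero homomorphism, defined in codimension one, from $E'$ to the sheaf $E$ of a model of $X$ is an isomorphism in codimension one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend a proper subsheaf $F$ of rank $k$ to a saturated subsheaf $\widetilde F\subset V$. The map $\det\widetilde F\to\wedge^kV$ is non-zero along $\tD$. The restriction of $\det\widetilde F$ to $\tD$ is $p^*L\otimes\ell^m$, with $c_1(L)=-a(F)-b(F)$. We get a non-zero homomorphism $L\to p_*(\wedge^kW\otimes\ell^{-m})$. Its target is associated to $TX$ by a representation of $Sp(2n)$, and so it is a direct summand of a sum of tensor powers of $TX$. By Yau's theorem these are semistable of degree zero with respect to every K\"ahler class of every model. Hence $(c_1(L),\alpha)\leq0$, by (C1).

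(2) Use a K\"ahler class of the model. The source is semistable and the target is stable, of the same rank and slope. So the determinant of the homomorphism is a non-zero constant.
\end{proof}

Fix a component of the moduli space of marked pairs. A marking $\eta$ in it singles out one of $E$ and $E^*$, denoted $E_{(X,\eta)}$ \cite[Theorem 1.11]{MMV}. Two sheaves with trivial determinant, the same twisting cocycle, and isomorphic endomorphism algebras are isomorphic, since $\Pic(X\times X)$ is torsion free.

\begin{lem}\label{lem-family}
Let $\X\to T$ be the Kuranishi family of $(X,\eta)$ over a small ball. There is a twisted reflexive sheaf $\E$ over $\X\times_T\X$ which, away from the diagonal, is locally free and restricts to $E_{(X_t,\eta_t)}$ for all $t$.
\end{lem}

\begin{proof}
We deform the bundle $V$. Property (E1) persists in small deformations \cite{MM}. If the Picard rank is less than $21$, then $E$ is infinitesimally rigid and deforms over $T$, and the fibers of Picard rank less than $21$ are the required ones. See \cite[Theorem 1.11]{MMV} and \cite[Theorem 1.11]{MM}. Given a point of Picard rank $21$, compare this family with the twistor deformation along a twistor line through the point. The two agree outside a countable set. So they agree at the point, by semicontinuity and Lemma \ref{lem-diagonal} (2).

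Assume now that $X$ has Picard rank $21$. By the above, the family exists locally, with rigid fibers, over an open set $T^0\subset T$ with countable complement. Let $K\to T$ be the base of the semi-universal deformation of $V$ over the blown-up family. The deformation space of $E$ over the fixed $X\times X$ is zero-dimensional, since this is so at a general point of a twistor line through $X$. This is \cite[Theorem 3.27]{KV}; see the paragraph following \cite[Conj. 1.7]{MM}. We may thus assume that $K\to T$ is finite, with one point over $0$.

Consider the points of $K$ over $T^0$ which parametrize the required sheaf. They form a closed subset, by semicontinuity and Lemma \ref{lem-diagonal} (2). By rigidity this subset is open and maps locally isomorphically to $T^0$. It is non-empty, since twistor lines through $0$ lift locally to $K$. It is therefore a covering of the simply connected space $T^0$. A section of this covering is bounded, and so it extends holomorphically to $T$. Pull back the family by this section. The fibers over $T\setminus T^0$ are identified as in the first paragraph.
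\end{proof}

\begin{prop}\label{prop-birational}
The sheaves $E$ of two models of $X$ are isomorphic in codimension one, up to duality.
\end{prop}

\begin{proof}
By \cite[Theorem 2.5]{Hu} and its proof, the two models are the central fibers of two families over a disc which are isomorphic over the punctured disc. The isomorphism is bimeromorphic, and extends to an isomorphism away from subsets of codimension at least two in the central fibers. Choose compatible markings. Lemma \ref{lem-family} yields two reflexive sheaves $\E$ and $\E'$ on the fiber square of one of the families, which are isomorphic on every non-central fiber. The direct image of $\SheafHom(\E,\E')$ on the disc is thus non-zero. Divide a non-zero section by the largest possible power of the parameter, restrict to the central fiber, and apply Lemma \ref{lem-diagonal} (2).
\end{proof}

From now on we change the model freely.

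\begin{proof}[Proof of Theorem \ref{thm-Schur} (1)]
Fix a K\"ahler class $\omega$ and set $\A_x:=\SheafEnd(E_x)$. All tensor products below are reflexive. The metric in (E2) restricts over $X\setminus\{x\}$ to a metric on $\A_x$ whose curvature is of type $(1,1)$ for all the complex structures. It is thus Hermite--Einstein with constant zero. By Fubini's theorem its curvature is square integrable for almost all $x$. For such $x$ the Chern--Weil formula \cite{SW} expresses the $L^2$ norm in terms of $c_2(\A_x)\omega^{2n-2}$, which is independent of $x$. By Fatou's lemma the curvature is square integrable for every $x$.

It follows from \cite{BS} that holomorphic sections of tensor powers of $\A_x$ are parallel, that their subsheaves have degree $\leq 0$, and that their saturated subsheaves of degree zero are parallel. In particular, the multiplication of $\A_x$ is parallel. The Zariski closure $G$ of the holonomy group is therefore a reductive subgroup of $PGL(r)$. It is connected, as $X\setminus\{x\}$ is simply connected. We show that $G=PGL(r)$ by means of Larsen's alternative \cite{Ka}, applied to the semisimple algebra
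\[
H:=\End(E_x\otimes E_x)=\End_G(\CC^r\otimes\CC^r).
\]

Let $W_x$ be the restriction of $W$ to $\PP(T_xX)$. It is homogeneous under $Sp(2n)$. By the Borel--Weil theorem, $\SheafEnd(W_x^{\otimes2})(m)$ has no sections for $m<0$. For $m=0$ its sections are spanned by the projections onto $\Sym^2W_x$, $\wedge^2_0W_x$, and $\OO$. The middle summand vanishes if $n=2$.

An element of $H$ is a meromorphic endomorphism of $V^{\otimes 2}$ over the blow-up of $X$ at $x$. Its leading term along $\PP(T_xX)$ shows that it has no pole. We obtain a homomorphism $H\to\End(W_x^{\otimes2})$. Characteristic polynomials of elements of $H$ are constant, so the kernel is a nil ideal, and hence zero. Thus $2\leq\dim H\leq3$.

If $\dim H=3$, then $r>2$ and $E_x^{\otimes2}$ has a direct summand $N$ of rank one. The summand $\SheafHom(E_x^{\otimes2},N)$ of $\A_x^{\otimes2}$ has degree zero for every K\"ahler class, so $c_1(N)=0$. Then $N$ is a $\theta^2$-twisted line bundle with trivial $r$-th power, and $\theta^2$ is trivial in $H^2(X,\mu_r)$. This contradicts (E4).

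Hence $\dim\End_G(\mathfrak{gl}_r)=\dim H=2$, and $G$ acts irreducibly on $\mathfrak{sl}_r$. Its Lie algebra is a non-zero invariant subspace, so $G=PGL(r)$. Suppose that $F\subset\Sch_\lambda E_x$ is a proper subsheaf of degree $\geq 0$. Then $\SheafHom(\Sch_\lambda E_x/F,F)$ is a subsheaf of degree $\geq0$ of $\A_x^{\otimes|\lambda|}$, and so it is parallel. A general fiber of $F$ is thus a subrepresentation of $\Sch_\lambda\CC^r$, which is irreducible. This is a contradiction.
\end{proof}

\begin{cor}\label{cor-psef}
For every proper subsheaf $F\subset\Sch_\lambda E$, the classes $a(F)$ and $b(F)$ are non-zero and pseudo-effective.
\end{cor}

\begin{proof}
Restrict $F$ to a general fiber $\{x\}\times X$. By Proposition \ref{prop-birational} and Theorem \ref{thm-Schur} (1), $b(F)$ is positive on every K\"ahler class of every model. Apply (C1). The statement for $a(F)$ follows from (E3).
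\end{proof}

\section{Prime exceptional divisors}\label{sec-divisors}

\begin{prop}\label{prop-types}
Let $D$ be a prime exceptional divisor, $R$ a ruling, and $x\in X$ a general point. After possibly replacing $E$ by $E^*$, one of the following holds.
\begin{enumerate}
\item[(I)] $(D,D)=-2$, and $E|_{\{x\}\times R}$ is trivial.
\item[(II)] $D$ is a Hilbert--Chow divisor, and so $(D,D)=-4r$.
\item[(III)] $r\geq4$, and $[R]=\bar w$ for a primitive isotropic $w\in\tL$ with $(w,v)=2$. The class $D=\frac r2\bar w$ is primitive, $(D,D)=-r$, and $D\cdot R=-2$. Moreover, $E|_{\{x\}\times R}=K\oplus K'$, where $K$ is the sum of two twisted line bundles of degree $1-\frac2r$ and $K'$ is the sum of $r-2$ twisted line bundles of degree $-\frac2r$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $[R]=\bar u$ and set $d:=(u,v)$. Adding a multiple of $v$ to $u$, and possibly replacing $(E,v)$ by $(E^*,-v)$, we may assume that $0\leq d\leq r/2$. The proper transform of $R\times R$ in $Y$ is isomorphic to $R\times R$. On its diagonal, $V$ restricts to $TR^\perp/TR$, which is trivial by (C3). By (E4), $V|_{R\times R}$ is thus projectively equivalent to a vector bundle $G$ which is trivial on the diagonal and has determinant $\OO(-d,d)$.

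The difference $ch_2(V)-\nu^*ch_2(E)$ is supported on $\tD$, and $ch_2(W)=p^*ch_2(TX)-c_1(\ell)^2$. Hence $ch_2(V)=\nu^*ch_2(E)-\tD^2$. We get
\[
k:=-ch_2(G)=(\bar u,\bar u)+2+d^2/r=(u,u)+2,
\]
\[
\chi(G(i,j))=r(i+1)(j+1)+d(i-j)-k.
\]
Triviality on the diagonal implies that $H^0(G(i,j))=0$ for $i+j<0$. Dually, $H^2(G(i,j))=0$ for $i+j>-4$. Both $H^1(G(0,-1))$ and $H^1(G(-1,-2))$ thus have dimension $k-d$. Since $(\bar u,\bar u)<0$, we obtain
\[
d-2\leq(u,u)<d^2/r\leq d/2.
\]
As $(u,u)$ is even, either $d=0$ and $(u,u)=-2$, or $d\in\{1,2\}$ and $(u,u)=0$.

If $d=1$, or if $d=2$ and $u$ is divisible by $2$, then Lemma \ref{lem-HC} applied to $\omega_D$ shows that we are in case (II). If $d=0$, then $D$ is a positive multiple of the primitive class $u$, and $D\cdot R\geq-2$ gives $D=u$.

In the remaining case set $w:=u$. The class $\frac r2\bar w=\frac r2w-v$ has square $-r$ and pairs to $-2$ with $w$. If it were not primitive, it would be divisible by $2$. Then $8$ would divide $r$, and $v$ would be divisible by $2$, which is false. So the class is primitive, and $D\cdot R\geq-2$ shows that it equals $D$.

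It remains to find the splitting types in cases (I) and (III). There $k=d$, so the two groups $H^1$ above vanish. Let $y\in R$ and $G_y:=G|_{\{y\}\times R}$. The sequences $0\to G(-1,j)\to G(0,j)\to G_y(j)\to0$, for $j=-1,-2$, give $H^1(G_y(-1))=0$ and $H^0(G_y(-2))=0$. Hence $G_y\cong\OO(1)^d\oplus\OO^{r-d}$.

Choose a small disc $U\subset X$ through $y$ such that $T_yU$ and $T_yR$ span a symplectic plane $P$. The proper transform of $U\times R$ in $Y$ is its blow-up at $(y,y)$. On the exceptional curve $\PP(P)$ we have $W\cong P^\perp\otimes\OO$. So $V$ descends to a bundle over $U\times R$, whose restriction to $\{y\}\times R$ is projectively equivalent to $G_y$. The splitting type of $G_y$ is an open condition, so it is the splitting type for general $x$.
\end{proof}

Let $D$ be of type (III). A \emph{$D$-form} is a homomorphism $B:E\otimes E\to L$ to a twisted line bundle which is non-degenerate away from $D\times X$, $X\times D$, and the diagonal. We normalize $L$ so that $B$ vanishes identically along neither of the two divisors. The existence of a $D$-form is unaffected by changing the model or by dualizing $E$. In the next lemma $E$ is as in Proposition \ref{prop-types}.

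\begin{lem}\label{lem-descent}
Let $B$ be a $D$-form.
\begin{enumerate}
\item The divisor of $\det B$ is $(r-2)(D\times X)+2(X\times D)$.
\item Let $F\subset E$ be a proper subsheaf with $(b(F),D)<0$. Then its $B$-orthogonal $F^\perp$ satisfies $b(F^\perp)=b(F)-cD$, for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_1$ and $m_2$ be the two multiplicities, so that $rc_1(L)=m_1p_1^*D+m_2p_2^*D$. We have $m_2>0$, since $\Sym^2E_x$ and $\wedge^2E_x$ are stable of rank greater than one. On a general curve $\{x\}\times R$, the form is non-zero and $L$ has degree $-2m_2/r$. All summands of $E\otimes E$ have degree at least $-4/r$ there, so $m_2\leq2$. The summands of $K\otimes E$ have non-negative degree, so $K$ lies in the left and right kernels of $B$. Hence $m_2=2$.

On a general curve $R\times\{y\}$, the summands of $E\otimes E$ have degree at least $-2+4/r$, by (E3). So $m_1\leq r-2$. The class $rc_1(L)$ modulo $r$ is determined by $\theta^2$, and so it changes sign under $\tau$. As $D$ is primitive, $m_1\equiv-m_2$ modulo $r$. Hence $m_1=r-2$.

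(2) Let $k$ be the rank of $F$. Then $F^\perp$ is the kernel of $E\to F^*\otimes L$. Let $j$ be the length of the cokernel along $X\times D$. Computing first Chern classes we get $b(F^\perp)=b(F)-(j-2k/r)D$.

The sheaf $F$ is a subbundle at a general point of $X\times D$. It thus induces a rank $k$ subbundle $F_R$ of $K\oplus K'$ over a general curve $\{x\}\times R$, of degree at least $-b(F)\cdot R>0$. On the other hand, $\deg F_R\leq\rank(F_R\cap K)-2k/r$. Since $K$ lies in the kernel of $B$, we have $j\geq\rank(F_R\cap K)>2k/r$.
\end{proof}

\begin{lem}\label{lem-span}
Let $D_1,\dots,D_m$ be prime divisors with a negative definite Gram matrix. Assume that each $D_i$ is of type {\rm (I)}, or is of type {\rm (III)} and admits a $D_i$-form. Then no proper subsheaf $F\subset E$ has $b(F)$ in the span of the $D_i$. If all the $D_i$ are of type {\rm (I)}, the same holds for every $\Sch_\lambda E$.
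\end{lem}

\begin{proof}
Suppose that such subsheaves exist. The classes $rb(F)$ are integral and lie in the cone generated by the $D_i$. So we can choose $F$ with $(b(F),\omega)$ minimal, for a fixed K\"ahler class $\omega$. As $b(F)$ is non-zero, its square is negative, and $(b(F),D_i)<0$ for some $i$. If $D_i$ is of type (I), then $F$ induces a subbundle of positive degree of a trivial bundle over a general curve $\{x\}\times R$, which is absurd. This applies to $\Sch_\lambda E$ as well. If $D_i$ is of type (III), then $F^\perp$ contradicts the minimality.
\end{proof}

\begin{prop}\label{prop-form}
Every divisor $D$ of type {\rm (III)} admits a $D$-form.
\end{prop}

\begin{proof}
The divisor deforms to a prime divisor $D_t$, $t\in T_w$, which is of type (III) as its square is $-r$. We first treat a modular point $t$.

Under the isometry with $\widetilde H(S,\ZZ)$ we have $v=(2,c,s)$. Let $\omega$ be a general ample class on $X_t$. Then $\omega_{D_t}$ has the form $(0,h,(h,c)/2)$. After applying a sign and the Weyl group of $S$, we may assume that $h$ is ample and $v$-generic. Up to sign this is the Donaldson class of $M:=M_h(v)$, which is nef \cite[Sec. 8.2]{HL}. By Lemma \ref{lem-Torelli}, $M$ is a model of $X_t$ on which $D_t$ is proportional to $\bar w$, with $w=(0,0,-1)$.

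The space $M$ contains a slope-stable locally free sheaf. Indeed, slope-stable sheaves of colength $k>0$ in their double duals depend on at most $(r-4k+2)+3k<2n$ parameters \cite[Theorem 6.A.1]{HL}. If some sheaf in $M$ is not slope-stable, then after tensoring by a line bundle $v=(2,0,-m)$, with $m$ odd. The case $m=1$ is excluded, since Lemma \ref{lem-HC} applied to $(1,0,0)$ would make $D_t$ a Hilbert--Chow divisor. The sheaves which are not slope-stable are extensions of ideal sheaves of total colength $m+2$, and the relevant extension groups have dimension at most $m+1$. They thus depend on at most $3m+4<4m+2=2n$ parameters.

Let $G_1\neq G_2$ be points of $M$, with $G_1$ locally free. The exterior products on $G_1^*$ and $G_2$ define a pairing
\[
B:H^1(G_1^*\otimes G_2)^{\otimes2}\to H^2(\det G_1^*\otimes\det G_2),
\]
with values in a line. It varies algebraically, and is non-degenerate if $G_2$ is locally free, by Serre duality. Fix a slope-stable $G_1$. Then $\det B$ is a non-zero section of a line bundle on $M$ of class $\pm(rw-2v)$. This class is proportional to $D_t$, so the section vanishes only along $D_t$.

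If $G_2$ is not locally free, then $B$ factors through $H^1(G_1^*\otimes G_2^{**})$. The map to this group has a non-zero kernel, because $\Hom(G_1,G_2^{**})=0$. So $B$ is degenerate. Hence all sheaves in $M\setminus D_t$ are locally free, and $B$ extends to a $D_t$-form.

We now pass to the central fiber. Let $\E$ be the family of Lemma \ref{lem-family}, restricted to $T_w$. By Lemma \ref{lem-descent} (1), the targets of the $D_t$-forms are the fibers of a single twisted line bundle $\LB$, an $r$-th root of the line bundle of the relative divisor $(r-2)(D_t\times X_t)+2(X_t\times D_t)$. Each space $H^0(\LB_t^r)$ is one-dimensional.

For modular $t$, the sheaves $E_t$ and $E_t^*\otimes\LB_t$ are $(0,\omega_{D_t})$-stable of degree zero, by Corollary \ref{cor-psef}, (C2), and Lemma \ref{lem-span}. Every non-zero homomorphism between them thus has a non-zero determinant. A homogeneous polynomial in two or more variables has a non-trivial zero, so the space of homomorphisms is one-dimensional.

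By Lemma \ref{lem-density}, the direct image of $\SheafHom(\E,\E^*\otimes\LB)$ on $T_w$ has rank one. It is reflexive, so it has a local generator $B$. Write $\det B$ as the product of a function $g$ on $T_w$ and the canonical section of $\LB^r$. Suppose that $g(0)=0$. As $B$ is a generator, $B_t\neq0$ on a dense open subset of the hypersurface $g=0$. This subset contains a modular point, by Lemma \ref{lem-density}, and there $\det B_t\neq0$. This is a contradiction. Hence $B_0$ is a $D$-form.
\end{proof}

\section{The subsheaf of a Hilbert--Chow divisor}\label{sec-HC}

The isotropic classes are handled by the following statement, which will be proven in Section \ref{sec-Lagrangian}.

\begin{prop}\label{prop-Lagrangian}
Let $f$ be a primitive integral isotropic movable class, which is orthogonal to no Hilbert--Chow divisor.
\begin{enumerate}
\item $(b(F),f)>0$ for every proper subsheaf $F\subset E$.
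\item The sheaf $\SheafEnd_0(E)$ of traceless endomorphisms is not $(f,f)$-stable.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor-wall}
Let $F\subset E$ be a proper subsheaf and $\beta\neq0$ a movable class with $(b(F),\beta)=0$. Then $\beta$ is orthogonal to a Hilbert--Chow divisor.
\end{cor}

\begin{proof}
Write $b(F)=P+\sum c_iD_i$ as in (C2). Then $\beta$ is orthogonal to $P$ and to all the $D_i$. If $P\neq0$, then $P$ is isotropic and proportional to $\beta$, by the Hodge index theorem, and Proposition \ref{prop-Lagrangian} applies. If $P=0$, then some $D_i$ is of type (II), by Lemma \ref{lem-span} and Proposition \ref{prop-form}.
\end{proof}

Consider the untwisted sheaf (\ref{eq-E}) over $S^{[n]}\times S^{[n]}$. Let $2\delta$ be the class of the divisor $D$ of non-reduced subschemes. Let $A_0$ be the bundle with fibers $H^0(\OO_Z)/\CC$, so that $c_1(A_0)=-\delta$. By \cite[Prop. 3.2]{M1} there is an exact sequence
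\begin{equation}\label{eq-canonical}
0\to p_2^*A_0\to E\to p_1^*A_0^*,
\end{equation}
whose last map is surjective in codimension one. Set $F_D:=p_2^*A_0$. After normalizing the determinant of $E$ we have $a(F_D)=b(F_D)=\delta/2$.

Given a Hilbert--Chow divisor $D\subset X$, choose a corresponding model $S^{[n]}$. Define $F_D\subset E$ to be the above subsheaf or its annihilator, according as $E$ is identified with the sheaf (\ref{eq-E}) or with its dual. In both cases $F_D$ has rank $n-1$ and
\begin{equation}\label{eq-FD}
a(F_D)=b(F_D)=D/4.
\end{equation}

\begin{lem}\label{lem-comparable}
Let $F\subset E$ be a proper subsheaf, and let $\beta\neq0$ be a movable class orthogonal to $b(F)$ and to a Hilbert--Chow divisor $D$. Then $F\subset F_D$ or $F_D\subset F$.
\end{lem}

\begin{proof}
The statement is self-dual, so we may work with (\ref{eq-canonical}). Then $\beta$ is a nef class on $S$. Choose a very general pair $Z=\{z_1,\dots,z_n\}$, $Z'=\{z'_1,\dots,z'_n\}$, and set $N:=\Ext^1(I_Z,\OO_S)$. For $c\in N$ let
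\[
0\to\OO_S\to G_c\to I_Z\to0
\]
be the corresponding extension. The fiber of (\ref{eq-canonical}) is
\[
0\to\CC^n/\CC\to\Ext^1(I_Z,I_{Z'})\to N\to0.
\]
The preimage of $c$ is the space of splittings of $G_c$ at the $n$ points $z'_j$, modulo $\Hom(I_Z,\OO_S)=\CC$.

Assume that $F_D\not\subset F$. By symmetry, the fiber of $F$ contains none of the basis vectors $e_j$ of $\CC^n$. Let $c$ belong to the image of this fiber in $N$. We need to show that $c=0$.

Fix $j$ and let only $z'_j$ vary. This maps the blow-up of $S$ at the remaining points of $Z'$ to $\{Z\}\times S^{[n]}$. Its exceptional curves do not affect $\beta$-degrees and we discard them. The outer terms of (\ref{eq-canonical}) become trivial, and $F$ induces a saturated subsheaf of $\beta$-degree $\geq 0$. Let $F'$ be its intersection with $F_D$ and $F''$ its image in $N\otimes\OO$. Being subsheaves of trivial bundles, both have degree zero.

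Suppose that, along a subvariety through $z'_j$, the sheaf $F'$ is a constant subbundle and $c$ is a section of $F''$. Choose a linear form $\phi$ on $\CC^n/\CC$ which kills $F'$ and satisfies $\phi(e_j)=1$. Away from $Z$, the push-out of (\ref{eq-canonical}) by $\phi$, pulled back by $c$, is the extension $G_c$. The image of $F$ then splits $G_c$ along this subvariety. We apply this observation in two cases.

\emph{Case 1: $\beta$ is not proportional to a rational isotropic class.} The inverse of the determinant of a saturated subsheaf of a trivial bundle has a linear system without fixed components, so it is nef. If it is orthogonal to $\beta$, it is trivial, and the subsheaf is constant. Hence $F'$ and the saturation of $F''$ are constant. Moreover, $F''$ equals its saturation away from finitely many points and $(-2)$-curves, and $Z$ lies on no $(-2)$-curve. So $G_c$ splits on a punctured neighborhood of each $z_i$. The retraction $G_c\to\OO_S$ extends across $z_i$. As $H^1(\OO_S)=0$, we get $c=0$.

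\emph{Case 2: $\beta$ is proportional to the fiber class of a genus one fibration $t:S\to\PP^1$.} Restrict to the fiber $C_j$ through $z'_j$. There $F'$ and $F''$ have degree zero, so they are constant, and $G_c|_{C_j}$ splits. Serre duality identifies $N$ with the dual of $H^1(I_Z)=H^0(\OO_Z)/\CC$, and we write $c=(c_1,\dots,c_n)$ accordingly. The dual of the restriction map $N\to H^1(\OO_{C_j})$ has as its image the kernel of $H^1(I_Z)\to H^1(I_Z(C_j))$. This kernel is spanned by the values on $Z$ of the function $1/(t-t(z'_j))$. Hence
\[
\sum_i\frac{c_i}{t(z_i)-t(z'_j)}=0,\qquad 1\leq j\leq n.
\]
The Cauchy determinant does not vanish, so $c=0$.
\end{proof}

Applying the lemma to $F_D^\dagger$ and $\omega_D$ we see that $F_D^\dagger=F_D$. So the two cases in the definition of $F_D$ differ by pull-back via $\tau$.

\begin{lem}\label{lem-inside}
Let $F\subset E$ be a proper subsheaf contained in $F_D$. A movable class $\gamma$ which is orthogonal to $a(F)$ or to $b(F)$ is orthogonal to $D$.
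\end{lem}

\begin{proof}
Using $\tau$ we may assume that $F_D=p_2^*A_0$. This sheaf is trivial along the first factor. So $a(F)-\frac{\rank(F)}{r}\delta$ is effective, which settles the case of $a(F)$.

Assume that $\gamma\neq0$ and $(b(F),\gamma)=0$. Let $F_1\subset A_0$ be the saturated subsheaf induced by $F$ on a general fiber $\{x\}\times X$. Replacing $F$ by $p_2^*F_1$ does not change $b(F)$. By Corollary \ref{cor-wall}, $\gamma$ is orthogonal to a Hilbert--Chow divisor $D'$. As $\rank(F)\leq n-1$, Lemma \ref{lem-comparable} gives $F\subset F_{D'}$. We show that $D'=D$.

Let $\Gamma_D\subset X\times X$ be the closure of the set of pairs of reduced subschemes of $S$ with $n-1$ common points. It is irreducible of dimension $2n+2$, symmetric, and contains the diagonal. For reduced $Z\neq Z'$, the first map in (\ref{eq-canonical}) factors as
\[
H^0(\OO_{Z'})/\CC\to\Hom(I_Z,\OO_{Z'})/\CC\hookrightarrow\Ext^1(I_Z,I_{Z'}).
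\]
Its kernel thus consists of the functions which are constant on $Z'\setminus Z$. In particular, $F_D\to E$ vanishes at the general point of $\Gamma_D$. Likewise, $F_{D'}\to E$ vanishes at the general point of $\Gamma_{D'}$.

The pull-back of $F_1$ to $S^n$ is invariant under permutations. If two coordinates agreed on it, then all would, and $F_1$ would vanish. So a general fiber of $F_1$ contains a function with $n$ distinct values. Consequently, for a dense Zariski open set $U\subset X$, the zero locus of $F\to E$ in the complement of the diagonal of $U\times U$ is exactly $\Gamma_D$. It contains $\Gamma_{D'}$, and so $\Gamma_{D'}=\Gamma_D$.

Finally, the irreducible components of the fiber of $\Gamma_D$ over a general $Z$ are indexed by the points of $Z$. They form an $n$-sheeted cover of $X$ whose branch divisor is $D$. Hence $D'=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
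Part (1) follows from Corollary \ref{cor-psef}. If a Hilbert--Chow divisor is orthogonal to $\alpha$ and $\beta$, then $E$ is not stable, by (\ref{eq-FD}).

Conversely, assume that $E$ is not stable. Then some proper subsheaf $F$ satisfies $(a(F),\alpha)=(b(F),\beta)=0$. Using $\dagger$ we may assume that $\beta\neq0$. By Corollary \ref{cor-wall}, $\beta$ is orthogonal to a Hilbert--Chow divisor $D$. By Lemma \ref{lem-comparable}, $F_D$ contains $F$ or $F^\dagger$. The class $\alpha$ is orthogonal to $a(F)=b(F^\dagger)$. So $(\alpha,D)=0$, by Lemma \ref{lem-inside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Schur} (2) and (3)]
Semistability follows from Corollary \ref{cor-psef}. Let $F\subset\Sch_\lambda E$ be proper. If $\beta$ is ordinary and $(b(F),\beta)=0$, then (C2) expresses $b(F)$ as a combination of divisors of type (I). This contradicts Lemma \ref{lem-span}. The case where $\alpha$ is ordinary follows from (E3).

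Assume that $\alpha\neq0$ is not ordinary. If it is orthogonal to a divisor of type (II), then $E$ is not $(\alpha,\alpha)$-stable. If it is orthogonal to a divisor $D$ of type (III), then a $D$-form maps $\Sym^2E$ or $\wedge^2E$ non-trivially to a twisted line bundle of degree zero, and both have rank greater than one. In the remaining case Proposition \ref{prop-Lagrangian} (2) applies, since $\SheafEnd_0(E)$ is a Schur power of $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-big}]
By Theorem \ref{thm-main}, the rational classes $a(F)$ and $b(F)$ are positive on every non-zero movable class. So they lie in the interior of the pseudo-effective cone. A compact K\"ahler manifold with a big line bundle is projective.
\end{proof}

\section{Proof of Proposition \ref{prop-Lagrangian}}\label{sec-Lagrangian}

On a suitable model, $f$ is proportional to the pull-back of the hyperplane class by a Lagrangian fibration $\pi:X\to\PP^n$ \cite[Cor. 1.1]{Ma1}. The fibration deforms over $T_f$, and the image of $H^2(X)$ in the cohomology of a smooth fiber $A$ has rank one \cite{Ma2}. This polarizes $A$. By the Fujiki relation, the degree of $b|_A$ is a positive multiple of $(b,f)$.

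Let $A=\pi^{-1}(o)$ and set $\hat A:=\Pic^0(A)$. The symplectic form and the polarization identify $T_o\PP^n$ with $H^0(\hat A,\Omega^1)$. For $x\notin A$, the line through $o$ and $\pi(x)$ thus determines a one-form on $\hat A$, up to a scalar. Suppose that $\hat A$ is the Jacobian of a smooth curve and $C\subset\hat A$ is an Abel--Jacobi curve. Let $K_x\in|K_C|$ be the divisor of the restriction of this one-form to $C$. For general $x$ it consists of $r$ distinct line bundles on $A$. We will show that, for a general fiber $A$, such a curve exists and can be chosen so that
\begin{equation}\label{eq-split}
E|_{\{x\}\times A}\cong L\otimes\bigoplus_{P\in K_x}P
\end{equation}
for general $x$, where $L$ is a line bundle depending on $x$.

\medskip\noindent
\emph{Step 1: Modular points.} Suppose that $X$ is modular with respect to $w=f$. In this step we make no assumption on Hilbert--Chow divisors. We have $v=(0,c,s)$ in $\widetilde H(S,\ZZ)$, and we may arrange that $c$ is nef and $s\neq0$. Let $M$ be the moduli space with this Mukai vector, for a generic polarization. Its support morphism $M\to|c|$ has class $\pm(0,0,1)$. By Lemma \ref{lem-Torelli}, $M$ is a model of $X$, compatibly with the fibrations. The two are isomorphic over a dense open subset of the base, since tori contain no rational curves.

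By \cite{SD}, either the general curve $C\in|c|$ is smooth and connected, or $S$ has an isotropic class $e$ of type $(1,1)$ with $(e,c)=1$. Consider the first case. The fiber $A$ is a component of the Picard variety of $C$. Let $G$ and $G'$ be line bundles on transversal smooth curves $C$ and $C'$ in $|c|$. Then
\begin{equation}\label{eq-Ext}
\Ext^1_S(G',G)=\bigoplus_{z\in C\cap C'}(G'^*\otimes\OO(C')\otimes G)|_z.
\end{equation}
As $G$ varies in $A$, the lines $G|_z$ form a line bundle. Up to a common twist, it is the image of $z$ under the Abel--Jacobi map $C\to\hat A$. Mukai's symplectic form pairs $T_{[C]}|c|=H^0(K_C)$ with $H^1(\OO_C)$ by Serre duality, and the section of $K_C$ tangent to the pencil spanned by $C$ and $C'$ vanishes on $C\cap C'$. This proves (\ref{eq-split}). If $E$ is the dual of the sheaf (\ref{eq-E}) of $M$, replace $C$ by $-C$.

\medskip\noindent
\emph{Step 2: The general fiber of $\pi$ is the Jacobian of a smooth curve.} We return to the given $X$, with period $\sigma$. Its degenerate twistor deformations have periods $\sigma+zf$, $z\in\CC$, and have Lagrangian fibrations with the same base and fibers. They are all K\"ahler \cite[Theorem 4.7]{SV}. Choose $u\in\tL$ with $(u,f)=1$ and take $z=-(u,\sigma)$. This deformation is modular, so Step 1 applies to it.

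If the class $e$ existed, then $(0,e,0)$ would be isotropic, orthogonal to $f$, and would pair to $1$ with $v$. Being orthogonal to $f$, it would be a Hodge class for $X$ as well. By Lemma \ref{lem-HC} this contradicts the hypothesis on $f$. So the general fiber, with its polarization, is the Jacobian of a smooth curve.

\medskip\noindent
\emph{Step 3: Passing to the limit.} The class $f$ is nef, so $\SheafEnd(E_x)$ has no subsheaf of positive degree on the fibers of $\pi$, by Theorem \ref{thm-Schur} (1). Relative Harder--Narasimhan filtrations exist, and semistability is Zariski open, for K\"ahler morphisms \cite{To}. Hence $E|_{\{x\}\times A}$ is slope-semistable for a general fiber $A$ and all $x$ in a dense Zariski open set. Fix such an $A$.

By Lemma \ref{lem-density} there are modular points $t_i\in T_f$ tending to $0$. We take each $t_i$ very general in its hypersurface $u^\perp$. The associated $K3$ surface then has Picard rank one, so the first case of Step 1 holds. Choose general fibers $A_i\subset X_{t_i}$ tending to $A$, with curves $C_i\subset\hat A_i$ as in (\ref{eq-split}).

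A subsequence of the $C_i$ converges to an effective cycle $C$ of minimal class in $\hat A$. By the Matsusaka--Hoyt criterion \cite{Ho}, $C$ is reduced and $\hat A$ is the product of the Jacobians of its components. Step 2 implies that $\hat A$ is indecomposable. So $C$ is a smooth Abel--Jacobi curve, and the $C_i$ converge to it as submanifolds.

Let $x$ be general and choose general points $x_i\in X_{t_i}$ tending to $x$. Then $K_{x_i}$ converges to $K_x$. The class of $\theta$ vanishes on $\{x_i\}\times A_i$, by (\ref{eq-split}). So the restrictions of the family of Lemma \ref{lem-family} may be regarded as untwisted bundles with trivial determinant. The line bundles $L_i$ in (\ref{eq-split}) then lie in $\hat A_i$, and a subsequence converges to some $L\in\hat A$.

By semicontinuity, each $L\otimes P$, $P\in K_x$, maps non-trivially to $E|_{\{x\}\times A}$. These $r$ line bundles are pairwise non-isomorphic of degree zero, and the target is semistable of degree zero. The map from their direct sum is therefore injective, and hence an isomorphism. This proves (\ref{eq-split}).

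\medskip\noindent
\emph{Step 4: Monodromy.} A general divisor $K_x$ is invariant under no non-zero translation of $\hat A$. Indeed, such a translation would be $r$-torsion, hence independent of $x$. It would then preserve $C$, and so also the theta divisor, which is impossible. Thus (\ref{eq-split}) gives a well defined bijection between $K_x$ and the rank one summands of $E|_{\{x\}\times A}$.

Over a dense Zariski open subset of $X$, these summands form an unramified cover of degree $r$. It is the pull-back of
\[
\{(K,P): P\in K\}\to|K_C|
\]
by the map $x\mapsto K_x$. The incidence variety is a $\PP^{n-2}$-bundle over $C$. The map $x\mapsto K_x$ is the composition of $\pi$ with the projection from $o$, so it is dominant with irreducible general fibers. Hence the cover is connected.

Suppose that a proper subsheaf $F$ of rank $k$ satisfies $(b(F),f)=0$. For general $A$ and $x$, it induces a saturated subsheaf of (\ref{eq-split}) of rank $k$ and degree $\geq0$. This is the sum of $k$ of the summands. We obtain a subcover of degree $k$, with $0<k<r$, which is a contradiction. This proves part (1).

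\medskip\noindent
\emph{Step 5: Proof of part (2).} At the points $t_i$, the sheaf $E$ restricts to the product of two general fibers as a direct sum of line bundles, by (\ref{eq-Ext}). By semicontinuity, $\SheafEnd_0(E)$ has a non-zero section over the product of two general fibers of $\pi$. So $(\pi\times\pi)_*\SheafEnd_0(E)$ has positive rank. For large $m$ there is thus a non-zero homomorphism
\[
(\pi\times\pi)^*\OO(-m,-m)\to\SheafEnd_0(E).
\]
Its source has $(f,f)$-degree zero, and its target has rank at least $3$. This completes the proof of Proposition \ref{prop-Lagrangian}. \qed

\end{document}
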